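# An elementary proof of the Kawasetsu–Ridout classification of relaxed highest-weight modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawasetsu and Ridout reduced the classification of simple relaxed highest-weight modules over an affine vertex algebra to that of highest-weight modules. Their proof rests on the structure theory of Fernando and Mathieu. We give a short proof that quotes none of that theory. The same argument proves their second main theorem, on non-semisimple families. An appendix shows how their hypotheses must be read when the Levi factor has several simple ideals.

## 1. Statements and previous work

### Definitions

We work over $\mathbb C$. Let $\mathfrak g$ be a finite-dimensional simple Lie algebra with Cartan subalgebra $\mathfrak h$. Parabolic and Borel subalgebras contain $\mathfrak h$, ideals are two-sided, and *weight modules have finite-dimensional weight spaces*. Subscripts denote weight spaces, both in modules and in enveloping algebras. A root $\alpha$ gives an $\mathfrak{sl}_2$-triple $e_\alpha,h_\alpha,f_\alpha$, with Casimir element
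$$c_\alpha=h_\alpha^2+2h_\alpha+4f_\alpha e_\alpha .$$

Let $\mathfrak p=\mathfrak l\oplus\mathfrak u$ be a parabolic subalgebra with non-abelian Levi factor $\mathfrak l$ and nilradical $\mathfrak u$. Let $Q$ be the root lattice of $\mathfrak l$ and $Q_{\mathbb C}$ its span.

A *coherent family* is a weight $\mathfrak l$-module $C$ such that:

- its support is a coset of $Q_{\mathbb C}$;
- its nonzero weight spaces all have the same dimension $d$;
- $\mu\mapsto\operatorname{tr}(a|C_\mu)$ is polynomial on the support, for each $a\in U(\mathfrak l)_0$.

It is *irreducible* if some summand $C[\lambda]=\bigoplus_{\mu\in\lambda+Q}C_\mu$ is simple.

Let $N$ be a weight $\mathfrak l$-module on which the centre of $\mathfrak l$ acts by scalars, and let $\mathfrak u$ act on it by zero. Write $L_{\mathfrak p}N$ for the quotient of $U(\mathfrak g)\otimes_{U(\mathfrak p)}N$ by the largest submodule meeting $N$ trivially. A *parabolic family* is a module $P=L_{\mathfrak p}C$, where $C$ is a coherent family and the simple ideals of $\mathfrak l$ have type A or C. It is called irreducible or semisimple when $C$ is.

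Call a nonzero weight $\mathfrak l$-module *large* if each simple ideal of $\mathfrak l$ contains a root vector acting injectively on it. For a simple module, this means that no simple ideal acts locally finitely (see §2). A submodule $H\subseteq P$ is *$\mathfrak l$-bounded* if its space of invariants $H^{\mathfrak u}$ is large.

Finally, let $V$ be a graded quotient of the universal affine vertex algebra of $\mathfrak g$ at any level $k$. Its Zhu algebra is $U(\mathfrak g)/I_V$ for some ideal $I_V$. For a $\mathfrak g$-module $M$, let $\operatorname{Ind}M$ be the induced level-$k$ $\widehat{\mathfrak g}$-module, modulo its largest graded submodule meeting $M$ trivially. As in [KR], we pass to the vertex algebra through Zhu's correspondence [Z, Theorems 2.2.1 and 2.2.2], [FZ]:

> **(Z)** $\operatorname{Ind}M$ is a $V$-module if and only if $I_VM=0$. A simple relaxed highest-weight module $\mathcal L$ has a simple top space $\operatorname{Zhu}\mathcal L$, and $\mathcal L\cong\operatorname{Ind}\operatorname{Zhu}\mathcal L$.

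### The theorems

**Theorem 1** ([KR, Main Theorem 1]). *Let $\mathcal L$ be a simple level-$k$ relaxed highest-weight $\widehat{\mathfrak g}$-module, with finite-dimensional weight spaces, that is not highest-weight for any Borel subalgebra. Then $\mathcal L$ is a $V$-module if and only if $\operatorname{Zhu}\mathcal L$ is a submodule of an irreducible semisimple parabolic family having a simple $\mathfrak l$-bounded highest-weight submodule $H$ for which $\operatorname{Ind}H$ is a $V$-module.*

**Theorem 2** (cf. [KR, Main Theorem 2]). *Let $C$ be a large irreducible coherent family and $H$ a nonzero submodule of $P=L_{\mathfrak p}C$. If $\operatorname{Ind}H$ is a $V$-module, then so is every subquotient of $\operatorname{Ind}P$.*

When $[\mathfrak l,\mathfrak l]$ is simple, our boundedness condition on a simple module $H$ is exactly that of [KR]. Theorem 2 then has weaker hypotheses than theirs, which asks for a bijective root vector and a simple highest-weight $H$.

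When $\mathfrak l$ has several simple ideals, we impose the conditions on each ideal. The algorithm in [KR, §8] treats boundedness in this way, although the printed definitions do not. The appendix shows that both theorems are false otherwise.

We deduce Theorems 1 and 2 from two statements about $\mathfrak g$-modules. These also give the versions for arbitrary ideals of $U(\mathfrak g)$ [KR, Theorems 4.5 and 5.3].

**Theorem A.** *Let $C$ be an irreducible coherent family that is semisimple or large. Every $\mathfrak l$-bounded submodule of $P=L_{\mathfrak p}C$ has the same annihilator as $P$.*

**Theorem B** (Fernando, Mathieu). *Let $M$ be a simple weight $\mathfrak g$-module that is not highest-weight for any Borel subalgebra. Then $M$ is an $\mathfrak l$-bounded submodule of an irreducible semisimple parabolic family that also has a simple $\mathfrak l$-bounded highest-weight submodule.*

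*Proof of Theorems 1 and 2.* Put $M=\operatorname{Zhu}\mathcal L$. It is not highest-weight, since $\mathcal L$ is not. If $I_VM=0$, take $P$ and $H$ from Theorem B. Theorem A gives $\operatorname{Ann}M=\operatorname{Ann}P$, so $I_VH=0$. Conversely, for $P$ and $H$ as in Theorem 1,
$$I_V\subseteq\operatorname{Ann}H=\operatorname{Ann}P\subseteq\operatorname{Ann}M.$$
By (Z), this proves Theorem 1.

In Theorem 2, $H^{\mathfrak u}=H\cap C$ by Lemma 4(a) below. This is a nonzero submodule of $C$, so it is large. Hence $I_VP=0$, and (Z) applies. ∎

### Previous proofs and what is new

The proof of Theorem 1 in [KR] quotes Fernando's induction theorem [F, Theorem 4.18] and four results of Mathieu [M, Propositions 3.5(ii), 4.8(i), 4.8(ii), 5.7]. These give density of essential supports, existence of coherent extensions, equality of degrees, and existence of highest-weight submodules. Their proof of Theorem 2 also uses two finite-length theorems, monoids of injective roots, radicals and noetherianity.

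The other known route is that twisted localisation preserves annihilators. Grantcharov and Penkov [GP, Corollary 2.9] use it to show that a simple bounded module in type A or C has the annihilator of a bounded highest-weight module. It is applied to vertex algebras in [AFR], [K] and [FRR]. To obtain Theorem 1 this way, one still needs the Fernando–Mathieu theory, to know that the modules and families in question arise by localisation.

The new contribution here is the proof, which is simpler in three respects.

1. **Theorem A follows from the definition of a coherent family.** A determinant shows that an ideal killing a large submodule also kills the simple summand $C[\lambda]$. No multiplicities are compared, so degrees and essential supports are not needed.
2. **Theorem 2 needs only one more determinant.** A Harish-Chandra projection removes the parabolic induction from both theorems at once.
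3. **Theorem B is proved rather than quoted.** One lemma on minimal parabolics, valid for non-simple modules, gives both Fernando's theorem and Mathieu's highest-weight submodule.

A reader who grants the results of Fernando and Mathieu, as [KR] does, needs only §§2–3. Apart from (Z), the whole proof uses only textbook facts: PBW, root systems, $\mathfrak{sl}_2$-theory, Jacobson density, Farkas' lemma, and finite length of highest-weight modules.

Several ideas are borrowed. Lemma 1 is a variant of Mathieu's density result. The trace pairing and semisimplification are also his, and Step 2 of Proposition 6 is his twisted localisation in matrix form. The use of nilpotence in Proposition 3(a) comes from [KR]. The cone of injective roots comes from [F] and [DMP]. Passing from $\mathfrak g$ to $\mathfrak l$ by projection is standard; compare [AFR].

## 2. The annihilator of a coherent family

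Root vectors are locally ad-nilpotent on the enveloping algebra. So the vectors of a module that are killed by some power of a given root vector form a submodule. Go through the roots one at a time, passing to this submodule whenever it is nonzero. This proves:

> $(*)$ Every nonzero weight module has a nonzero submodule on which each root vector is injective or locally nilpotent.

Also, by PBW, a subalgebra spanned by locally nilpotent root vectors and elements of $\mathfrak h$ acts locally finitely. These two facts justify the description of simple large modules in §1.

In this section $U=U(\mathfrak l)$.

**Lemma 1.** *If a large module is supported in a coset of $Q_{\mathbb C}$, then its support is Zariski dense in that coset.*

*Proof.* Pass to a submodule as in $(*)$; it is still large. Let $X$ be the Zariski closure of its support, and consider the subspace
$$Y=\{\eta\in Q_{\mathbb C}: X+\mathbb C\eta\subseteq X\}.$$
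If $e_\alpha$ or $f_\alpha$ is injective, the support is stable under adding $\alpha$ or $-\alpha$, so $\alpha\in Y$. If both are locally nilpotent, the support is stable under the reflection $s_\alpha$. In either case $s_\alpha Y=Y$.

Thus $Y$ is stable under the Weyl group of $\mathfrak l$ and contains a root of each simple ideal. Hence $Y=Q_{\mathbb C}$. ∎

**Lemma 2.** *Let $S$ be a simple weight $\mathfrak l$-module with $S_\mu\ne0$. Then $U_\nu\to\operatorname{Hom}(S_\mu,S_{\mu+\nu})$ is onto for all $\nu$. If $J\subseteq U$ is an ideal with $JS\neq0$, then some $a\in J_0$ acts as the identity on $S_\mu$.*

*Proof.* The first claim follows from Jacobson density by taking weight components. For the second, let $0\ne v\in S_\mu$. Then $Jv=JUv=JS=S$, so $J_0v=S_\mu$. The image of $J_0$ is therefore a nonzero ideal of the simple algebra $\operatorname{End}S_\mu$. ∎

**Proposition 3.** *Let $C$ be an irreducible coherent family, and let $J\subseteq U$ be an ideal that kills a large submodule $N\subseteq C$.*

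*(a) Every $a\in J_0$ is nilpotent on every $C_\mu$, and $J$ kills every simple submodule of $C$.*

*(b) If $C$ is large, then $JC=0$.*

*Proof.* Fix a simple summand $C[\lambda]$.

(a) Let $a\in J_0$. By Newton's identities, the characteristic polynomial of $a$ on $C_\mu$ depends polynomially on $\mu$. Its constant term vanishes on $\operatorname{supp}N$, hence everywhere by Lemma 1. So no element of $J_0$ is invertible on $C_\lambda$, and Lemma 2 gives $JC[\lambda]=0$.

The characteristic polynomial of $a$ is therefore $t^d$ on the dense set $\lambda+Q$, hence everywhere. Thus $a$ is nilpotent on each $C_\mu$. By Lemma 2 again, $J$ kills every simple submodule.

(b) We first show that each $u\in J_\nu$, with $\nu\in Q$, kills $C_\mu$ for all $\mu$ outside a proper closed set. By Lemma 2, choose $x_i\in U_\nu$ and $y_i\in U_{-\nu}$, for $1\le i\le d^2$, inducing bases of $\operatorname{Hom}(C_\lambda,C_{\lambda+\nu})$ and $\operatorname{Hom}(C_{\lambda+\nu},C_\lambda)$. The polynomial
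$$\delta(\mu)=\det\big(\operatorname{tr}(y_ix_j|C_\mu)\big)_{i,j}$$
is nonzero at $\lambda$. Wherever $\delta(\mu)\neq0$, the $y_i$ induce a basis of $\operatorname{Hom}(C_{\mu+\nu},C_\mu)$. But $\operatorname{tr}(y_iu|C_\mu)=0$ for all $i$, by (a). So $uC_\mu=0$ for these $\mu$.

Now $J$ is a union of finite-dimensional $\operatorname{ad}\mathfrak l$-stable subspaces $F$. Each $FC$ is a submodule of $C$. The previous paragraph, applied to a weight basis of $F$, shows that its support is not dense. A nonzero submodule of $C$ is large, so $FC=0$ by Lemma 1. ∎

## 3. Parabolic induction and Theorem A

Let $\mathfrak u^-$ be the opposite nilradical, and let $\pi:U(\mathfrak g)\to U(\mathfrak l)$ be the projection along $\mathfrak u^-U(\mathfrak g)+U(\mathfrak g)\mathfrak u$. It is a map of $U(\mathfrak l)$-bimodules, so it sends ideals to ideals.

Choose $z$ in the centre of $\mathfrak l$ on which the roots of $\mathfrak u$ take positive integer values. For $N$ as in the definition of $L_{\mathfrak p}$, the top $z$-eigenspace of $\widetilde N=U(\mathfrak g)\otimes_{U(\mathfrak p)}N$ is $N$. Let $\operatorname{pr}$ be the projection onto it. A submodule meets $N$ trivially exactly when $\operatorname{pr}$ kills it. Thus
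$$L_{\mathfrak p}N=\widetilde N/\{v:\operatorname{pr}(U(\mathfrak g)v)=0\}.\tag{1}$$
In both $\widetilde N$ and $L_{\mathfrak p}N$ we have
$$\operatorname{pr}(an)=\pi(a)n\qquad(a\in U(\mathfrak g),\ n\in N).\tag{2}$$

**Lemma 4.**

*(a) We have $(L_{\mathfrak p}N)^{\mathfrak u}=N$, and $L_{\mathfrak p}$ preserves inclusions, direct sums and simplicity.*

*(b) An ideal $I$ kills $L_{\mathfrak p}N$ if and only if $\pi(I)$ kills $N$.*

*(c) If $M$ is a simple weight $\mathfrak g$-module and $M^{\mathfrak u}\ne0$, then $M^{\mathfrak u}$ is simple and $M\cong L_{\mathfrak p}(M^{\mathfrak u})$.*

*Proof.* (a) A $\mathfrak u$-invariant $z$-eigenvector below the top generates a submodule meeting $N$ trivially, so it is zero. Inclusions and direct sums are preserved by (1). Simplicity is preserved because $N$ generates $L_{\mathfrak p}N$ and meets every nonzero submodule.

(b) The submodule $I\widetilde N$ equals $IN$, and its projection is $\pi(I)N$ by (2). Apply (1).

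(c) For any nonzero weight vector $v\in M^{\mathfrak u}$ we have $M=U(\mathfrak u^-)U(\mathfrak l)v$. So $U(\mathfrak l)v$ is the top $z$-eigenspace of $M$, whatever $v$ is. Hence $N=M^{\mathfrak u}$ is simple. The kernel of $\widetilde N\to M$ is maximal and meets $N$ trivially, so $M\cong L_{\mathfrak p}N$. ∎

The summands of $L_{\mathfrak p}C$ along cosets of the root lattice of $\mathfrak g$ are the modules $L_{\mathfrak p}(C[\lambda])$. By (a) and (c), these are simple or semisimple exactly when the $C[\lambda]$ are. So our definitions of irreducible and semisimple parabolic families agree with those of [KR].

*Proof of Theorem A.* Let $H\subseteq P$ be $\mathfrak l$-bounded and put $I=\operatorname{Ann}H$. By (2), the ideal $\pi(I)$ kills the large module $H^{\mathfrak u}=H\cap C$. By Proposition 3 it kills $C$. By Lemma 4(b), $I$ kills $P$. ∎

## 4. Proof of Theorem B

**Lemma 5.** *Let $N$ be a nonzero weight module, not necessarily simple, over $\mathfrak g$ or a Levi subalgebra. Let $\mathfrak q=\mathfrak m\oplus\mathfrak n$ be minimal among the parabolic subalgebras of that algebra with $N^{\mathfrak n}\ne0$. Then every root vector of the Levi factor $\mathfrak m$ is injective on $N^{\mathfrak n}$.*

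Such a $\mathfrak q$ exists, since the whole algebra has $\mathfrak n=0$.

*Proof.* Suppose that $e_\alpha\in\mathfrak m$ is not injective. Then there is a nonzero $\mathfrak m$-submodule $K\subseteq N^{\mathfrak n}$ as in $(*)$ on which $e_\alpha$ is locally nilpotent. Let $R$ be the set of roots of $\mathfrak m$ whose root vectors are injective on $K$.

We claim that $\alpha$ is not a nonnegative rational combination of elements of $R$. Suppose it is, and fix $\mu\in\operatorname{supp}K$. Then $\mu+j\alpha\in\operatorname{supp}K$ for arbitrarily large integers $j$. Applying powers of $e_\alpha$, we find nonzero $v_j\in K_{\mu+j\alpha}$ with $e_\alpha v_j=0$, again for arbitrarily large $j$. With $s=\mu(h_\alpha)$,
$$e_\alpha^jf_\alpha^jv_j=j!\,(s+j+1)\cdots(s+2j)\,v_j .$$
So for large $j$ the vector $f_\alpha^jv_j\in K_\mu$ is nonzero, with $c_\alpha$-eigenvalue $(s+2j)(s+2j+2)$. This gives infinitely many eigenvalues on the finite-dimensional space $K_\mu$, which proves the claim.

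By Farkas' lemma there is a rational linear form $\varphi$ with $\varphi(\alpha)>0$ and $\varphi\le0$ on $R$. The root vectors of $\mathfrak m$ with $\varphi>0$ span the nilradical $\mathfrak n'$ of a proper parabolic $\mathfrak q'\subset\mathfrak m$. They are locally nilpotent on $K$, so $U(\mathfrak n')v$ is finite-dimensional for a nonzero weight vector $v\in K$. A weight vector in this space maximising $\varphi$, relative to the weight of $v$, is killed by $\mathfrak n'$. The parabolic $\mathfrak q'\oplus\mathfrak n$ now contradicts the minimality of $\mathfrak q$. ∎

**Proposition 6.** *Let $N$ be a simple weight $\mathfrak l$-module on which all root vectors are injective. Then the simple ideals of $\mathfrak l$ have type A or C, and some irreducible semisimple coherent family contains both $N$ and a large simple highest-weight module.*

*Proof.* Opposite root vectors are injective and weight spaces are finite-dimensional, so all root vectors are bijective. Fix a nonzero weight space $W=N_\lambda$.

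*Step 1: the type.* Let $\theta$ be the highest root of a simple ideal, and $h^\vee$ its dual Coxeter number. The roots $\beta$ with $\beta(h_\theta)=1$ form $h^\vee-2$ pairs $\{\beta_i,\theta-\beta_i\}$. Their root vectors and $e_\theta$ span a Heisenberg algebra with centre $\mathbb Ce_\theta$. After scaling, the weight-zero operators $b_i=e_{\beta_i}e_{\theta-\beta_i}e_\theta^{-1}$ on $N$ satisfy
$$[b_i,e_{\beta_j}]=\delta_{ij}e_{\beta_j},\qquad [b_i,e_\theta]=0.$$
Suppose that $k_0\theta+\sum k_i\beta_i=0$ with integer coefficients. Then $T=e_\theta^{k_0}\prod e_{\beta_i}^{k_i}$ preserves $W$, and $T^{-1}b_iT=b_i+k_i$. Taking traces on $W$ gives $k_i=0$ for $i\geq1$, and then $k_0=0$.

Hence $h^\vee-1$ is at most the rank of the ideal. By the table of dual Coxeter numbers, the type is A or C.

In type A take the roots $\varepsilon_1-\varepsilon_j$ with $j>1$. In type C take $\varepsilon_1+\varepsilon_j$ with $j\ge1$. Over all the simple ideals, these form a $\mathbb Z$-basis $\gamma_1,\dots,\gamma_r$ of $Q$ whose root vectors $e_1,\dots,e_r$ commute.

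*Step 2: interpolation.* Write $e^n=\prod e_i^{n_i}$, so that $N=\bigoplus_{n\in\mathbb Z^r}e^nW$. For $u\in U(\mathfrak l)$ of weight $m\cdot\gamma=\sum m_i\gamma_i$, put
$$\rho_u(n)=e^{-n-m}\,u\,e^n|_W\in\operatorname{End}W.$$
This is polynomial in $n$. Indeed, the commuting maps $\tau_i:A\mapsto e_i^{-1}Ae_i$ on $\operatorname{End}N$ satisfy
$$(\tau_i-1)^ju=e_i^{-j}(-\operatorname{ad}e_i)^ju=0\qquad(j\gg0),$$
so the binomial expansion of $\prod\tau_i^{n_i}u$ terminates.

For $u'$ of weight $m'\cdot\gamma$ and $h\in\mathfrak h$, we have
$$\rho_{uu'}(x)=\rho_u(x+m')\rho_{u'}(x),\qquad \rho_h(x)=(\lambda+x\cdot\gamma)(h),\qquad \rho_1(x)=\rho_{e_i}(x)=1.$$
These identities hold for $x\in\mathbb Z^r$, hence for all $x\in\mathbb C^r$.

We therefore obtain a weight module $D$ with $D_{\lambda+x\cdot\gamma}=W$ for each $x\in\mathbb C^r$, where $u$ acts on that weight space by $\rho_u(x)$. It is a coherent family with $D[\lambda]\cong N$. It is large because the $e_i$ are bijective on it.

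*Step 3: a highest-weight vector.* Apply Lemma 5 to $D$, obtaining $\mathfrak q=\mathfrak m\oplus\mathfrak n\subseteq\mathfrak l$. Suppose that $\mathfrak m$ has a root $\alpha$. Choose a $c_\alpha$-eigenvector $v\in D^{\mathfrak n}$ of some weight $\mu$, with eigenvalue $c$. Consider this condition on $t\in\mathbb C$:

> $\mathfrak n$ and $c_\alpha-c$ kill a common nonzero vector of $D_{\mu+t\alpha}$.

It says that the maximal minors of a matrix with entries polynomial in $t$ vanish. It holds for every integer $t\ge0$, as $e_\alpha^tv$ shows. So it holds for all $t$.

Choose $t$ so that $h_\alpha^2+2h_\alpha$ acts on $D_{\mu+t\alpha}$ as $c$. Then $f_\alpha e_\alpha$ kills a nonzero vector of $D^{\mathfrak n}$, contrary to Lemma 5.

Hence $\mathfrak q$ is a Borel subalgebra, and $D$ contains a highest-weight module. That module has finite length, so it contains a simple highest-weight module $S$. As a submodule of $D$, the module $S$ is large.

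*Step 4: semisimplification.* Extend $0\subset N\subset N\oplus S$ to a maximal chain of submodules of $D$. Let $C$ be the direct sum of the quotients $B'/B$ of consecutive members. These quotients are simple and include $N$ and $S$.

The chain induces a finite flag in each $D_\mu$. Each step of this flag comes from exactly one consecutive pair: $B$ is the union of the members inducing the smaller subspace, and $B'$ is the intersection of those inducing the larger. Both belong to the chain, by maximality. So $C_\mu$ and $D_\mu$ have the same dimension and the same traces. Thus $C$ is a semisimple coherent family, and it is irreducible because $C[\lambda]\cong N$. ∎

*Proof of Theorem B.* Choose $\mathfrak p=\mathfrak l\oplus\mathfrak u$ minimal with $N=M^{\mathfrak u}\neq0$. Since $M$ is not highest-weight, $\mathfrak l$ is non-abelian. By Lemma 4(c), $N$ is simple and $M\cong L_{\mathfrak p}N$. By Lemma 5, Proposition 6 applies to $N$ and gives $C$ and $S$. By Lemma 4(a), $L_{\mathfrak p}C$ contains $M$ and the simple highest-weight module $L_{\mathfrak p}S$, and both are $\mathfrak l$-bounded. ∎

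This completes the proof of Theorems 1 and 2.

## Appendix. The conditions are needed on each simple ideal

Nothing above depends on this appendix. Let $A$ be an irreducible $f$-bijective coherent family for $\mathfrak{sl}_2$, with zero Casimir, containing the simple highest-weight module $L(-2)$. For example, take the basis $v_x$, $x\in\mathbb C$, with
$$fv_x=v_{x-1},\qquad hv_x=2xv_x,\qquad ev_x=-x(x+1)v_{x+1}.$$
Its semisimplification $A^{\rm ss}$ contains both $L(-2)$ and $L(0)$.

### Boundedness

Read literally, [KR] asks only that $H^{\mathfrak u}$ be infinite-dimensional with bounded multiplicities. Take $V=L_{-2}(\mathfrak{so}_8)$, with central node $2$. By [P], its simple highest-weight modules have highest weights $0,-\omega_2,-2\omega_1,-2\omega_3,-2\omega_4$.

Let $\mathfrak l$ have simple roots $\alpha_1,\alpha_3$, and put
$$P=L_{\mathfrak p}(A^{\rm ss}\otimes A^{\rm ss}\otimes\mathbb C_{-\omega_2}).$$
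This family contains $L(-2\omega_1)$, which is $\mathfrak l$-bounded in the literal sense and is killed by $I_V$. It also contains $L(-2\omega_1-\alpha_3)$, which is not killed by $I_V$. By Theorem A, $I_V$ kills none of the generic simple summands of $P$. So Theorem 1 fails under the literal reading.

### A single bijective root

Even with boundedness read as in §1, one bijective root vector does not suffice in Theorem 2. We first construct an irreducible coherent family for $\mathfrak{sl}_4$ on which the Casimir element is not semisimple.

Let $\mathfrak{sl}_4=\mathfrak{so}_6$ act on rational functions on $\mathbb C^4$ by conformal vector fields. These are spanned by $\mathfrak{so}_4$, the Euler field $E$, the $\partial_i$, and $K_i=q\partial_i-2x_iE$, where $q=\sum x_i^2$. Let $Z^+$ and $Z^-$ be the modules generated by the $x_i$ and by the $x_i/q$. Each contains the constant function $1$, written $1^\pm$. The quotients $L^\pm=Z^\pm/\mathbb C1^\pm$ are simple: $L^+$ has highest weight $-\alpha_2$, and $L^-$ is its twist by the longest Weyl element.

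The module $Z^+$ contains all quadratics. It consists of biharmonic polynomials, by conformal covariance of the squared Laplacian in dimension four. So its degree-$n$ part lies in $\mathcal H_n\oplus q\mathcal H_{n-2}$, where $\mathcal H_n$ denotes the harmonic polynomials. Hence $L^+$ has maximal weight multiplicity $2$. On its two-dimensional weight spaces, $c_\alpha$ has eigenvalues $n(n+2)$ and $n(n-2)$ for each root $\alpha$ of $\mathfrak{so}_4$.

By [M, Propositions 3.5, 4.8, 6.2], these weights are Zariski dense, and $L^+$ embeds in a Weyl-invariant irreducible semisimple coherent family $B$ with $d=2$. Polynomiality and Weyl invariance show that every $c_\alpha$ is nilpotent on $B_0$.

Consider a simple summand of $B$ having the weight $0$. For each $\alpha$, one of $e_\alpha,f_\alpha$ is locally nilpotent on it, so it is highest-weight by Lemma 5. Its central character is trivial by Proposition 3. Its highest weight is therefore $w\rho-\rho$, and having the weight $0$ forces $w=1$. Thus $B$ has a direct summand $L^+\oplus L^-\oplus\mathbb C^2$.

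Now define
$$X=\mathbb Cv\oplus\frac{Z^+\oplus Z^-}{\mathbb C(1^++1^-)},\qquad (\mathfrak{so}_4+\mathbb CE)v=0,\quad \partial_iv=x_i/q,\quad K_iv=-x_i .$$
We have $[\partial_i,K_j]v=-\delta_{ij}(1^++1^-)=0$, as required. The other relations hold on $v$ just as they do on $\tfrac12\log q$. So $X$ is a module, with composition factors $L^+,L^-,\mathbb C,\mathbb C$. The Casimir element sends $v$ to a nonzero multiple of
$$\sum_i(\partial_iK_i+K_i\partial_i)v=-8\cdot1^+\ne0 .$$

Replace the summand $L^+\oplus L^-\oplus\mathbb C^2$ of $B$ by $X$. Traces are unchanged, so the result $B'$ is an irreducible coherent family. It still contains a third Weyl twist $S$ of $L^+$.

Finally, take $\mathfrak l=\mathfrak{sl}_2\oplus\mathfrak{sl}_4\oplus\mathbb C\subset\mathfrak{sl}_6$ and $C=A\otimes B'\otimes\mathbb C_0$. This is an irreducible coherent family with a bijective root vector. The quadratic Casimir $\Omega$ of $\mathfrak{sl}_6$ kills the simple $\mathfrak l$-bounded highest-weight submodule $L_{\mathfrak p}(L(-2)\otimes S\otimes\mathbb C_0)$, but does not kill $L_{\mathfrak p}C$. The ideal $(\Omega)$ equals $I_V$ when $V$ is the critical-level universal affine vertex algebra modulo its quadratic Segal–Sugawara vector. So Theorem 2 fails if only one bijective root vector is assumed.
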